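\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[french,english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\oo{\mathfrak{o}}
\def\mm{\mathfrak{m}}
\def\CC{\mathfrak{C}}
\def\XX{\mathfrak{X}}
\def\OK{\mathcal{O}_{K}}
\def\Kb{\overline{K}}
\def\OKb{\mathcal{O}_{\overline{K}}}
\def\Sb{\overline{S}}
\def\etab{\overline{\eta}}
\def\xb{\overline{x}}
\def\Xc{\check{\overline{X}}}
\def\sO{\mathscr{O}}
\def\bB{\overline{\mathscr{B}}}
\def\bbB{\breve{\overline{\mathscr{B}}}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\LL{\mathbb{L}}
\def\VV{\mathbb{V}}
\def\rT{\mathsf{T}}
\def\et{\textnormal{\'et}}
\def\fet{\textnormal{f\'et}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rH}{H}

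\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}
\numberwithin{equation}{theorem}

\title[Parallel transport and Weil--Tate bundles]{Parallel transport and Weil--Tate bundles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\selectlanguage{english}
\maketitle

\begin{abstract}
Xu proved that every Deninger--Werner vector bundle on a $p$-adic curve is Weil--Tate: the bundle and its parallel transport representation define the same module on the Faltings topos, up to isogeny. The known proofs rely on Faltings' comparison theorem or on perfectoid methods. We give a short proof whose only cohomological input is Serre's vanishing theorem. It consists in approximating the entries of a trivialization modulo $p^{n+2}$ by the roots of an equation of Artin--Schreier type. The resulting isomorphism is canonical and integral, and it exists on the given model.
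\end{abstract}
\selectlanguage{french}
\begin{abstract}
Xu a montré que les fibrés de Deninger--Werner sur une courbe $p$-adique sont de Weil--Tate. Les preuves connues reposent sur le théorème de comparaison de Faltings ou sur des méthodes perfectoïdes. Nous en donnons une preuve courte, dont le seul ingrédient cohomologique est le théorème d'annulation de Serre. Elle consiste à approcher les coefficients d'une trivialisation modulo $p^{n+2}$ par les racines d'une équation de type Artin--Schreier. L'isomorphisme obtenu est canonique et entier, et il existe sur le modèle donné.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

\begin{nothing}
On a compact Riemann surface, the theorem of Narasimhan and Seshadri \cite{NS65} matches stable bundles of degree zero with irreducible unitary representations of the fundamental group. Two $p$-adic counterparts appeared in 2005. Deninger and Werner \cite{DW05} attached a representation to each bundle whose reduction is strongly semi-stable of degree zero. Faltings \cite{Fal05} related Higgs bundles to generalized representations, and his theory was developed by Abbes, Gros and Tsuji \cite{AGT}. The link between the two constructions is a theorem of Xu \cite{Xu17}, of which this article gives an elementary proof.
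\end{nothing}

\begin{nothing}
Let $K$ be a complete discretely valued field of characteristic $0$ with residue field $\overline{\mathbb{F}}_{p}$, let $\CC$ be the completion of an algebraic closure $\Kb$, and let $\oo$ be the valuation ring of $\CC$. Consider a smooth proper connected curve $C$ over $\Kb$, a point $\xb\in C(\Kb)$, a semi-stable model $X$ of $C$ over $\OK$, and a Deninger--Werner bundle $\cF$ on $X\otimes_{\OK}\oo$. For each $n\ge 1$, the reduction $\cF_{n}=\cF/p^{n}\cF$ becomes trivial on a curve $Y$ which is proper over $X\otimes_{\OK}\OKb$ and whose generic fibre is finite étale over $C$. Transporting the fibres of $\cF_{n}$ along such a trivialization gives a local system $\LL_{n}(\cF)$ on $C$. In the limit one obtains a representation $\VV(\cF)$ of $\pi_{1}(C,\xb)$.
\end{nothing}

\begin{nothing}
The Faltings topos of $X$ carries a ring $\bB$. Both $\cF_{n}$ and $\LL_{n}(\cF)$ pull back to modules over $\bB_{n}=\bB/p^{n}\bB$, written $\sigma_{n}^{*}(\cF_{n})$ and $\beta_{n}^{*}(\LL_{n}(\cF))$. A bundle on $\check{C}=C\otimes_{\Kb}\CC$ is called \textit{Weil--Tate} if, for some model, the projective system of modules that it defines is isogenous to the one defined by a representation (\ref{def WT}). The main theorem of \cite{Xu17} (Theorem 1.10 there) reads as follows.
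\end{nothing}

\begin{theorem}[Xu; cf. \ref{DW WT}]\label{intro Xu}
Deninger--Werner vector bundles on $\check{C}$ are Weil--Tate.
\end{theorem}

We prove a more precise statement, which involves no isogeny and no change of model. At a point $c\in C(\Kb)$, the two pull-backs above have the same fibre, namely the fibre of $\cF_{n}$ at $c$.

\begin{theorem}[cf. \ref{main}]\label{intro main}
For each $n\ge 1$, there is a unique $\bB_{n}$-linear isomorphism
\[
\theta_{n}:\beta_{n}^{*}(\LL_{n}(\cF))\xrightarrow{\sim}\sigma_{n}^{*}(\cF_{n})
\]
which is the identity on the fibre at every point of $C(\Kb)$. These isomorphisms are functorial in $\cF$ and compatible as $n$ varies.
\end{theorem}

We also recover the complement (\cite{Xu17} 1.11), which says that Xu's functor on Weil--Tate bundles extends that of Deninger and Werner (\ref{functors}). In \cite{Xu17}, these results are combined with general properties of Weil--Tate bundles to obtain full faithfulness, a Hodge--Tate filtration and the compatibility with the $p$-adic Simpson correspondence. Those general properties are independent of Theorem \ref{intro Xu}, and we do not revisit them.

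\begin{nothing}
The difficulty is that the trivializing curves $Y$ need not be finite over $X\otimes\OKb$, whereas $\bB$ is built from integral closures. A function modulo $p^{n}$ on $Y$ need not descend to the normalization of $X$ in the generic fibre of $Y$. For one value of $n$, this is cured by modifying $X$, but the modification depends on $n$.

Xu modifies $X$ once and then lifts from $p^{m}$ to $p^{2m}$. For this he develops a deformation theory for sheaves of almost modules, and he controls its obstruction groups by Faltings' comparison theorem \cite{Fal02}. Later, in the more general setting of Higgs bundles \cite{Xu22}, he used instead the cohomological descent theorem of He \cite{He}. That theorem rests on the arc-descent for perfectoid rings of Bhatt and Scholze \cite{BS22}; a special case is due to Abbes and Gros (\cite{AG} 4.6.30). W\"urthen \cite{Wu} proved the analogue of Theorem \ref{intro Xu} on the pro-étale site of a proper rigid variety, using the perfectoid methods of \cite{Sch13}. See also the work of Mann and Werner \cite{MW} on diamonds.
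\end{nothing}

\begin{nothing}
We start, as Xu does, from the trivializing curves of Deninger and Werner, but we use none of the tools just listed. Let $f$ be a function modulo $p^{n+2}$ on the part of $Y$ above an affine open subscheme of $X$, and let $f_{i}$ be local lifts of $f$. If $N$ is a large power of $p$, the local polynomials $((t-f_{i})/p^{n+1})^{N}$ agree to high precision. Serre's vanishing theorem bounds the precision lost in gluing them, and the bound does not depend on $N$. They are therefore close to a global polynomial $P(t)$. All the roots of
\[
p^{n+1}P(t)+t=0
\]
are congruent to $f$ modulo $p^{n}$, and the derivative at each root is congruent to $1$ modulo $p$. This equation thus gives a covering in the Faltings site, on which $t$ represents $f$ modulo $p^{n}$. Applying this to the entries of a trivialization of $\cF_{n+2}$ gives $\theta_{n}$.

The descent statement so obtained (\ref{descent}) is in the spirit of the degree zero part of He's theorem; our contribution is its direct proof. The devices used have precedents. Heitmann \cite{Hei97, Hei02} constructs integral extensions in mixed characteristic from polynomials whose degree is a large power of $p$. Gluing high $p$-th powers of local lifts is basic to the work of Witaszek \cite{Wi22}. Adding a linear term to make an equation generically étale is familiar from the proof that Frobenius is surjective on $\bB_{1}$ (\cite{Fal02}, \cite{AGT} II.9).
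\end{nothing}

\begin{nothing}
Section \ref{sec notation} fixes the notation and recalls the maximum principle. Sections \ref{sec DW} and \ref{sec Faltings} review the Deninger--Werner correspondence and the Faltings topos, in terms of fibres at points of $C(\Kb)$. The approximation argument occupies section \ref{sec descent}, and the theorems are deduced from it in section \ref{sec main}.
\end{nothing}

\tableofcontents

\section{Notation and preliminaries}\label{sec notation}

\begin{nothing}\label{notation}
We keep the notation $K$, $\Kb$, $\CC$, $\oo$ of the introduction. We write $|\cdot|$ for the absolute value of $\Kb$ and $\mm$ for the maximal ideal of $\oo$. For a module or a sheaf $M$ we put $M_{n}=M/p^{n}M$, so that $\oo_{n}=\OKb/p^{n}\OKb$. Let $S=\Spec(\OK)$, with closed point $s$ and generic point $\eta$, and let $\Sb=\Spec(\OKb)$, with generic point $\etab$. For an $S$-scheme $X$, put $\overline{X}=X\times_{S}\Sb$ and $\Xc=X\otimes_{\OK}\oo$.

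The schemes $\overline{X}$ and $\Xc$ have the same reduction modulo $p^{n}$, whose underlying space is $X_{s}$. If $\cF$ is a vector bundle on $\Xc$, we regard $\cF_{n}$ as an $\sO_{\overline{X}}/p^{n}$-module. It is free over $\overline{U}$ for all $U$ in some affine open covering of $X$.
\end{nothing}

\begin{nothing}\label{curves}
By an \textit{$S$-curve} we mean a proper flat $S$-scheme $X$ whose generic fibre is a smooth geometrically connected curve; we call it a \textit{model} of $X_{\etab}$. After a finite extension of $K$, any finite set of models of a curve is dominated by a regular semi-stable model (\cite{Liu06} 2.7, 2.8), and a regular model is projective (\cite{Li68} 2.8). If $X$ is semi-stable, then $\overline{X}$ is normal and $\Gamma(\overline{X},\sO_{\overline{X}}/p^{n})=\oo_{n}$ (\cite{Liu} 4.1.18, \cite{EGA3} 7.8.6).
\end{nothing}

The next lemma is a classical form of the maximum principle.

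\begin{lemma}\label{maximum}
Let $R$ be a finitely generated $\OK$-algebra, $B$ a finite $R\otimes_{\OK}\Kb$-algebra and $b\in B$. Suppose that $|z(b)|\le 1$ for every $\Kb$-algebra homomorphism $z:B\to\Kb$ which maps $R$ into $\OKb$. Then $b$ is integral over $R$.
\end{lemma}

\begin{proof}
Let $T$ be the $R$-subalgebra of $B[1/b]$ generated by $1/b$. If $1/b$ is a unit of $T$, clearing denominators gives a monic equation for $b$ over $R$. Suppose that $1/b$ lies in a maximal ideal $\mathfrak{n}$ of $T$. Since $B$ is integral over $R[1/p]$, we have $b\in T[1/p]$. Hence $p\in\mathfrak{n}$, and $B[1/b]$ is integral over its subring $T[1/p]$.

On a flat $S$-scheme of finite type, each closed point of the special fibre is the specialization of an $\OKb$-point (\cite{EGA4} 14.5.3, cf. \cite{Liu} 10.1.36). So there is an $\OK$-homomorphism $z:T\to\OKb$ with $|z(1/b)|<1$. It extends to $B[1/b]\to\Kb$, and composing with an element of $\Gal(\Kb/K)$ makes the extension $\Kb$-linear. It maps $R$ into $\OKb$ and satisfies $|z(b)|>1$, a contradiction.
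\end{proof}

\section{The Deninger--Werner correspondence}\label{sec DW}

In this section $X$ is an $S$-curve, $C=X_{\etab}$ and $\xb\in C(\Kb)$. By properness, $C(\Kb)$ is the set of sections of $\overline{X}\to\Sb$.

\begin{definition}\label{def DW}
(i) A \textit{cover} of $X$ is an $\Sb$-morphism $\varphi:Y\to\overline{X}$ such that $Y_{\etab}\to C$ is finite étale and $Y$ is the base change to $\Sb$ of a projective semi-stable curve over the ring of integers of a finite extension of $K$.

(ii) A vector bundle $\cF$ on $\Xc$ is \textit{Deninger--Werner} if, for each $n\ge 1$, there is a cover $\varphi$ such that $\varphi^{*}(\cF_{n})$ is free over $\sO_{Y}/p^{n}$.

(iii) A vector bundle on $\check{C}=C\otimes_{\Kb}\CC$ is \textit{Deninger--Werner} if, after a finite extension of $K$, it is the generic fibre of a Deninger--Werner bundle on some model of $C$.
\end{definition}

By \ref{curves}, allowing arbitrary models $Y$ in (i) would not change (ii), so these are the notions of (\cite{Xu17} \S~6). Condition (ii) holds if and only if $\cF$ is strongly semi-stable of degree zero on the normalization of each component of $X_{s}$ (\cite{DW05} Thm.~16 and 17, \cite{To07} 2.4).

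\begin{nothing}\label{transport}
Let $\cF$ be a Deninger--Werner bundle on $\Xc$. For $c\in C(\Kb)$, let $\cF_{n}[c]=\Gamma(\Sb,c^{*}\cF_{n})$, a free $\oo_{n}$-module. Choose a cover $\varphi:Y\to\overline{X}$ trivializing $\cF_{n}$ and a point $y\in Y(\Sb)$ above $c$. By \ref{curves}, the evaluation map $\lambda\mapsto\lambda(y)$ is a bijection from $\Gamma(Y,\varphi^{*}\cF_{n})$ to $\cF_{n}[c]$. \textit{Parallel transport} along an étale path $\gamma$ from $c$ to $c'$ is the isomorphism
\begin{equation}\label{eq transport}
\cF_{n}[c]\xrightarrow{\sim}\cF_{n}[c'],\qquad \lambda(y)\mapsto\lambda(\gamma y).
\end{equation}
It is independent of $Y$ and $y$, functorial in $\cF$, and compatible with composition of paths and with change of $n$ (\cite{DW05} \S~3).

In other words, there is a locally constant sheaf $\LL_{n}(\cF)$ of $\oo_{n}$-modules on the finite étale site of $C$ whose stalk at $c$ is $\cF_{n}[c]$. Formula \eqref{eq transport} says that each $\lambda\in\Gamma(Y,\varphi^{*}\cF_{n})$ defines a section of $\LL_{n}(\cF)$ over $Y_{\etab}$, with germ $\lambda(y)$ at $y$. The stalk at $\xb$ is a representation $\VV_{n}(\cF)$ of $\pi_{1}(C,\xb)$, and we put $\VV(\cF)=\varprojlim\VV_{n}(\cF)$.
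\end{nothing}

\begin{nothing}\label{change model}
If a model $X'$ dominates $X$, each cover of $X$ is dominated by a cover of $X'$ (\ref{curves}). Hence the inverse image of $\cF$ on $X'\otimes\oo$ is Deninger--Werner and has the same parallel transport. The \textit{Deninger--Werner functor} $\VV_{\check{C}}$ sends the generic fibre $F$ of $\cF$ to the representation $\VV(\cF)[1/p]$, whose underlying space is the fibre of $F$ at $\xb$ (\cite{DW05} Thm.~28).
\end{nothing}

\section{The Faltings ringed topos}\label{sec Faltings}

From now on, $X$ is an $S$-curve such that $\overline{X}$ is normal, for instance a semi-stable one, and $C=X_{\etab}$.

\begin{nothing}\label{site}
We recall the definitions of (\cite{AGT} VI.10, III.8 and III.9). An object of the Faltings site $E$ is a morphism $V\to U$ above $C\to X$, with $U$ étale over $X$ and $V$ finite étale over $U_{\etab}$. Finite limits are computed componentwise. The topology is generated by two kinds of families:
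\begin{itemize}
\item[(v)] $(V_{i}\to U)\to(V\to U)$, where the $V_{i}$ cover $V$;
\item[(c)] $(V\times_{U}U_{i}\to U_{i})\to(V\to U)$, where the $U_{i}$ cover $U$.
\end{itemize}
Let $\widetilde{E}$ be the associated topos. The functions on $V$ that are integral over $\sO_{U}$, locally on $U$, form a ring $\bB(V\to U)$, and $\bB$ is a sheaf (\cite{AGT} III.8.16).

The functors $U\mapsto(U_{\etab}\to U)$ and $V\mapsto(V\to X)$ define morphisms of topoi $\sigma:\widetilde{E}\to X_{\et}$ and $\beta:\widetilde{E}\to C_{\fet}$. For a vector bundle $\cF$ on $\Xc$ and a locally free $\oo_{n}$-module $\LL$ of finite type on $C_{\fet}$, put
\[
\sigma_{n}^{*}(\cF_{n})=\sigma^{-1}(\cF_{n})\otimes_{\sigma^{-1}(\sO_{\overline{X}})}\bB,\qquad
\beta_{n}^{*}(\LL)=\beta^{-1}(\LL)\otimes_{\oo_{n}}\bB_{n},
\]
where sheaves on $\overline{X}$ are viewed on $X_{\et}$ by direct image. These are locally free $\bB_{n}$-modules of finite type. The ring $\bB_{n}$ vanishes above $X_{\eta}$, so it makes no difference whether its modules are considered in $\widetilde{E}$ or, as in \cite{AGT} and \cite{Xu17}, in the complementary closed subtopos $\widetilde{E}_{s}$.
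\end{nothing}

\begin{nothing}\label{def WT}
Let $\bbB$ be the projective system $(\bB_{n})_{n\ge1}$ and $\XX$ the $p$-adic completion of $\overline{X}$. Two functors take values in the category of $\bbB$-modules up to isogeny. The first, $\rT^{*}$, is the inverse image of coherent $\sO_{\XX}[1/p]$-modules. For a vector bundle $\cF$ on $\Xc$ with completion $\widehat{\cF}$, it sends $\widehat{\cF}[1/p]$ to $(\sigma_{n}^{*}(\cF_{n}))_{n\ge 1}$ (\cite{AGT} III.7.18, III.11.1). The second, $\breve{\beta}^{*}_{\mathbb{Q}}$, is defined on continuous finite-dimensional $\CC$-representations $W$ of $\pi_{1}(C,\xb)$. It sends $W$ to $(\beta_{n}^{*}(\LL_{n}))_{n\ge1}$, where $\LL_{n}$ is the local system given by the reduction modulo $p^{n}$ of a stable free $\oo$-lattice in $W$.

Following (\cite{Xu17} \S~10), a vector bundle $F$ on $\check{C}$ is \textit{Weil--Tate} if, after a finite extension of $K$, one can find a regular semi-stable model $X$ of $C$, a locally projective $\sO_{\XX}[1/p]$-module $\mathscr{F}$ of finite type whose algebraization is $F$, and a representation $W$ such that
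\[
\rT^{*}(\mathscr{F})\simeq\breve{\beta}^{*}_{\mathbb{Q}}(W).
\]
\end{nothing}

\begin{nothing}\label{points}
An \textit{integral point} of an object $(V\to U)$ of $E$ is a pair $z=(v,u)$, where $v\in V(\Kb)$ and $u:\Sb\to U$ is an $S$-morphism extending the image of $v$. It lies above a point of $C(\Kb)$.

Fix $c\in C(\Kb)$. The functor which sends an object of $E$ to its set of integral points above $c$ commutes with finite limits. It turns coverings into surjective families: for type (v) because $\Kb$ is algebraically closed, and for type (c) because $\OKb$ is strictly henselian. It therefore defines a point of $\widetilde{E}$ (\cite{SGA4} IV 6.3), whose stalks we denote by $M_{c}$. The value at $v$ of an element of $\bB(V\to U)$ is integral over $\OKb$, so evaluation defines a homomorphism $\bB_{c}\to\OKb$. The \textit{fibre} of a $\bB$-module $M$ at $c$ is
\[
M[c]=M_{c}\otimes_{\bB_{c}}\OKb.
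\]
A section $\mu$ of $M$ over $(V\to U)$ has a \textit{value} $\mu(z)\in M[c]$ at each integral point $z$ above $c$. Likewise, a morphism of modules defined over $(V\to U)$ induces a map on fibres at each such $z$. Both operations commute with restriction.

The image of our point under $\beta$ is the geometric point $c$, and its image under $\sigma$ is the specialization of $c$ in $X_{s}$. Consequently
\begin{equation}\label{fibres}
\bB_{n}[c]=\oo_{n},\qquad \beta_{n}^{*}(\LL)[c]=\LL_{c},\qquad \sigma_{n}^{*}(\cF_{n})[c]=\cF_{n}[c],
\end{equation}
and sections pulled back from $\LL$ or from $\cF_{n}$ have their usual values.
\end{nothing}

\begin{lemma}\label{separation}
A section of $\bB_{n}$ over an object $(V\to U)$ of $E$ is determined by its values at the integral points. A morphism between locally free $\bB_{n}$-modules of finite type, defined over $(V\to U)$, is determined by the maps that it induces on the fibres at these points.
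\end{lemma}

\begin{proof}
Both assertions are local, and the second reduces to the first by choosing bases. We may thus assume that $U$ is affine and consider the class of an element $b\in\bB(V\to U)$ all of whose values lie in $p^{n}\OKb$. By \ref{maximum}, the function $b/p^{n}$ on $V$ is integral over $\sO(U)$. So the class of $b$ is zero.
\end{proof}

\section{A descent statement for functions modulo $p^{n}$}\label{sec descent}

\begin{nothing}\label{setting}
In this section, $U=\Spec(R)$ is an affine $S$-scheme of finite type and $Y\to\overline{U}$ is a projective morphism of finite presentation. We assume that $Y$ is flat over $\Sb$ and that $Y_{\etab}$ is finite over $U_{\etab}$. Then $Y_{\etab}=\Spec(B)$ with $B=\Gamma(Y,\sO_{Y})[1/p]$. For $Q\in B[t]$ and $y\in Y(\Sb)$, we write $Q_{y}\in\Kb[t]$ for the polynomial obtained by evaluating the coefficients of $Q$ at $y$.
\end{nothing}

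\begin{lemma}\label{uniform}
There is an integer $e\ge0$ such that $p^{e}\rH^{1}(Y,\cG)=0$ for every $\sO_{Y}$-module $\cG$ having a finite filtration with graded pieces isomorphic to $\sO_{Y}$.
\end{lemma}

\begin{proof}
The morphism $Y\to\overline{U}$ descends to a projective morphism over the ring of integers of a finite extension of $K$. By Serre's vanishing theorem (\cite{EGA3} 2.2.1) and flat base change, $Y$ carries a line bundle $\cL$ with $\rH^{1}(Y,\cL)=0$. Induction on the length of the filtration gives $\rH^{1}(Y,\cG\otimes\cL)=0$ for every $\cG$ as in the statement.

As $Y_{\etab}$ is affine, there are sections $a_{1},\dots,a_{d}$ of $\cL$ and $b_{1},\dots,b_{d}$ of $\cL^{-1}$ over $Y_{\etab}$ with $\sum a_{k}b_{k}=1$. Clearing denominators, we obtain sections over $Y$ with $\sum a_{k}b_{k}=p^{e}$ for some $e\ge 0$. Multiplication by $p^{e}$ on any $\cG$ then factors through $(\cG\otimes\cL)^{\oplus d}$, so it is zero on $\rH^{1}$.
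\end{proof}

\begin{prop}\label{polynomial}
Let $n\ge1$ and $f\in\Gamma(Y,\sO_{Y}/p^{n+2})$. There is a polynomial $Q\in B[t]$, of positive degree and with invertible leading coefficient, such that for every $y\in Y(\Sb)$ and every root $\tau\in\Kb$ of $Q_{y}$,
\begin{equation}\label{roots}
\tau\in\OKb,\qquad \tau\equiv f(y)\bmod p^{n},\qquad Q_{y}'(\tau)\in 1+p\OKb.
\end{equation}
\end{prop}

\begin{proof}
Put $m=n+1$ and $N=p^{e+m+1}$, with $e$ as in \ref{uniform}. Choose a finite affine open covering $(Y_{i})$ of $Y$ and lifts $f_{i}\in\sO(Y_{i})$ of $f$, and set
\[
w_{i}=\frac{t-f_{i}}{p^{m}}\in\sO(Y_{i})[1/p][t].
\]
On $Y_{ij}=Y_{i}\cap Y_{j}$ we have $w_{i}-w_{j}\in p\,\sO(Y_{ij})$. The modules $\bigoplus_{0\le k<N}\sO_{Y_{i}}w_{i}^{k}$ therefore glue to a submodule $\cG$ of $\sO_{Y}[1/p][t]$. Filter $\cG$ by the degree. The class of $w_{i}^{k}$ is a basis of the $k$-th graded piece and does not depend on $i$, so \ref{uniform} applies to $\cG$.

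In any ring, $a\equiv b \bmod p$ implies $a^{p^{l}}\equiv b^{p^{l}}\bmod p^{l+1}$. Applying this in $\sO(Y_{ij})[w_{j}]$, and noting that the terms of degree $N$ cancel, we find
\[
w_{i}^{N}-w_{j}^{N}=p^{e+m+1}g_{ij},\qquad g_{ij}\in\cG(Y_{ij}).
\]
Since $\cG$ has no $p$-torsion, $(g_{ij})$ is a \v{C}ech cocycle. By \ref{uniform}, there are sections $h_{i}\in\cG(Y_{i})$ with $p^{e}g_{ij}=h_{j}-h_{i}$. The polynomials $w_{i}^{N}+p^{m+1}h_{i}$ then glue to a polynomial $P\in B[t]$. We take
\[
Q=p^{m}P+t,
\]
which has degree $N$ and leading coefficient $p^{m-mN}\in B^{\times}$.

A point $y\in Y(\Sb)$ factors through some $Y_{i}$. In terms of the variable $w=(t-f_{i}(y))/p^{m}$, there is a polynomial $h\in\OKb[w]$ of degree $<N$ such that
\begin{align}
Q_{y}&=p^{m}\bigl(w^{N}+p^{m+1}h(w)+w\bigr)+f_{i}(y),\label{eq Q}\\
dQ_{y}/dt&=1+Nw^{N-1}+p^{m+1}h'(w).\label{eq dQ}
\end{align}
Let $\omega$ be the value of $w$ at a root $\tau$ of $Q_{y}$. If $|\omega|>1$, the first term in the parentheses in \eqref{eq Q} is strictly larger than the others, so $|p^{m}\omega^{N}|=|f_{i}(y)|\le1$. Thus in all cases
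\begin{equation}\label{bound}
|p^{m}\omega^{k}|\le 1\qquad\text{for }0\le k\le N.
\end{equation}
As $N\ge m$, this gives $|p\omega|\le1$, whence $\tau-f_{i}(y)=p^{n}\cdot p\omega\in p^{n}\OKb$. As $p^{m+1}$ divides $N$, \eqref{eq dQ} and \eqref{bound} give $Q'_{y}(\tau)\in1+p\OKb$.
\end{proof}

\begin{nothing}\label{setting 2}
Suppose in addition that $U$ is open in $X$ and that $V=Y_{\etab}$ is étale over $U_{\etab}$. Then $(V\to U)$ is an object of $E$. By the valuative criterion of properness, its set of integral points is $Y(\Sb)$.
\end{nothing}

\begin{prop}\label{descent}
Under the assumptions of \ref{setting 2}, for each $f\in\Gamma(Y,\sO_{Y}/p^{n+2})$ there is a unique section $\widetilde{f}\in\bB_{n}(V\to U)$ whose value at every $y\in Y(\Sb)$ is $f(y)\bmod p^{n}$. The map $f\mapsto\widetilde{f}$ is a ring homomorphism.
\end{prop}

\begin{proof}
Uniqueness and the last assertion follow from \ref{separation}. For existence, take $Q$ as in \ref{polynomial}. The algebra $B'=B[t]/(Q)$ is finite free of positive rank over $B$. Let $R'$ be the integral closure of $R$ in $B'$. A $\Kb$-homomorphism $B'\to\Kb$ which maps $R$ into $\OKb$ is the same as a point $y\in Y(\Sb)$ together with a root of $Q_{y}$. So \eqref{roots} and \ref{maximum}, applied to $t$ and to $(Q'(t)-1)/p$, show that
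\[
t\in R',\qquad Q'(t)\in1+pR'.
\]
The zero locus of $Q'(t)$ in $\Spec(R')$ thus lies above $U_{\eta}$. Its image $Z$ in $U$ is closed, because $R'$ is integral over $R$. Put $U'=U\setminus Z$ and $V'=\Spec(B')\times_{U}U'$. Then $U=U'\cup U_{\eta}$. Moreover $Q'(t)$ is invertible on $V'$, so $V'\to V\times_{U}U'$ is finite, étale and surjective. Hence the two objects
\[
(V'\to U')\qquad\text{and}\qquad(V\to U_{\eta})
\]
cover $(V\to U)$ in $E$.

On the first object, take the class of $t\in\bB(V'\to U')$. By \eqref{roots}, its value at any integral point above $y\in Y(\Sb)$ is $f(y)\bmod p^{n}$. On the second, which has no integral points, take the zero section. Since the values depend only on $y$, these sections agree on all the fibre products of the covering, by \ref{separation}. They therefore glue to a section $\widetilde{f}$ over $(V\to U)$. Every $y\in Y(\Sb)$ lifts to an integral point of $(V'\to U')$, so $\widetilde{f}$ has the required values.
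\end{proof}

\section{Deninger--Werner bundles and Weil--Tate bundles}\label{sec main}

\begin{theorem}\label{main}
Let $X$ be an $S$-curve such that $\overline{X}$ is normal, $C=X_{\etab}$, and $\cF$ a Deninger--Werner bundle on $\Xc$. For each $n\ge1$, there is a unique $\bB_{n}$-linear morphism
\[
\theta_{n}:\beta_{n}^{*}(\LL_{n}(\cF))\to\sigma_{n}^{*}(\cF_{n})
\]
which induces, via \eqref{fibres}, the identity of $\cF_{n}[c]$ for every $c\in C(\Kb)$. It is an isomorphism, it is functorial in $\cF$, and the $\theta_{n}$ commute with the transition maps.
\end{theorem}

\begin{proof}
Choose a cover $\varphi:Y\to\overline{X}$ and a basis $\lambda_{1},\dots,\lambda_{r}$ of $\varphi^{*}(\cF_{n+2})$. Let $U\subset X$ be an affine open subscheme such that $\cF_{n+2}$ has a basis $\varepsilon_{1},\dots,\varepsilon_{r}$ over $\overline{U}$. Put $Y_{U}=\varphi^{-1}(\overline{U})$ and $V=(Y_{U})_{\etab}$. As $U$ varies, the objects $(V\to U)$ cover the final object of $E$ (\ref{notation}). On $Y_{U}$ we have
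\[
\lambda_{b}=\sum_{a}f_{ab}\,\varepsilon_{a},\qquad (f_{ab})\in\GL_{r}\bigl(\Gamma(Y_{U},\sO_{Y}/p^{n+2})\bigr).
\]
Proposition \ref{descent}, applied to $Y_{U}\to\overline{U}$, gives a matrix $(\widetilde{f}_{ab})\in\GL_{r}(\bB_{n}(V\to U))$.

By \ref{transport}, the reductions of the $\lambda_{b}$ modulo $p^{n}$ define a basis of $\LL_{n}(\cF)$ over $Y_{\etab}$. It pulls back to a basis $(\ell_{b})$ of $\beta_{n}^{*}(\LL_{n}(\cF))$ over $(V\to U)$, and the value of $\ell_{b}$ at $y\in Y_{U}(\Sb)$ is $\lambda_{b}(y)\bmod p^{n}$. Similarly, the $\varepsilon_{a}$ pull back to a basis of $\sigma_{n}^{*}(\cF_{n})$. The formula
\[
\ell_{b}\mapsto\sum_{a}\widetilde{f}_{ab}\,\varepsilon_{a}
\]
defines an isomorphism between the two modules over $(V\to U)$. It is the identity on the fibre at each integral point $y$, because $\sum_{a}\widetilde{f}_{ab}(y)\varepsilon_{a}(y)\equiv\lambda_{b}(y)\bmod p^{n}$.

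By \ref{separation}, these local isomorphisms agree on all the fibre products of the covering. They glue to an isomorphism $\theta_{n}$ with the required property, and \ref{separation} also gives its uniqueness. Functoriality in $\cF$ and the equality $\theta_{n+1}\bmod p^{n}=\theta_{n}$ hold on fibres, so they hold by \ref{separation} again.
\end{proof}

\begin{coro}\label{DW WT}
Let $C$ be a smooth proper connected curve over $\Kb$ and $F$ a Deninger--Werner bundle on $\check{C}$. After a finite extension of $K$, there are a regular semi-stable model $X$ of $C$ and a Deninger--Werner bundle $\cF$ on $\Xc$ with generic fibre $F$. For every such pair there is a canonical isomorphism
\begin{equation}\label{association}
\breve{\beta}^{*}_{\mathbb{Q}}(\VV_{\check{C}}(F))\xrightarrow{\sim}\rT^{*}(\widehat{\cF}[1/p]).
\end{equation}
In particular, $F$ is Weil--Tate.
\end{coro}

\begin{proof}
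The pair $(X,\cF)$ exists by \ref{curves} and \ref{change model}. The module $\widehat{\cF}[1/p]$ is locally free of finite type, and its algebraization is $F$. By \ref{def WT}, the two sides of \eqref{association} are represented by $(\beta_{n}^{*}(\LL_{n}(\cF)))_{n\ge1}$ and $(\sigma_{n}^{*}(\cF_{n}))_{n\ge1}$. The system $(\theta_{n})_{n\ge1}$ is an isomorphism between them.
\end{proof}

\begin{nothing}\label{def V}
Xu defines a functor $\mathscr{V}_{\check{C}}$ from Weil--Tate bundles to representations (\cite{Xu17} \S\S~8 and 10). To compare it with $\VV_{\check{C}}$ we need only its definition. Let $M=(M_{n})_{n\ge1}$ be an adic $\bbB$-module of finite type such that each $M_{n}$ becomes free on the Faltings topos of a Galois cover $Y$ of $X$, which may be taken as large as one likes. The module $\mathscr{W}_{n}(M_{n})=\Hom_{\oo}(\mm,M_{n}[\xb])$ receives a canonical map from $M_{n}[\xb]$, and $\pi_{1}(C,\xb)$ acts on it by parallel transport. Thus, if $\mu$ is a global section of the inverse image of $M_{n}$ and $y\in Y(\Sb)$ lies above $\xb$, then $\gamma$ sends the image of $\mu(y)$ to that of $\mu(\gamma y)$. One sets $\mathscr{W}(M)=\varprojlim\mm\otimes_{\oo}\mathscr{W}_{n}(M_{n})$. With the notation of \ref{def WT}, $\mathscr{V}_{\check{C}}(F)$ is $\mathscr{W}(M)[1/p]$ for any such $M$ representing $\rT^{*}(\mathscr{F})$.
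\end{nothing}

\begin{prop}\label{functors}
On Deninger--Werner bundles, the functors $\mathscr{V}_{\check{C}}$ and $\VV_{\check{C}}$ are canonically isomorphic.
\end{prop}

\begin{proof}
Let $F$, $X$ and $\cF$ be as in \ref{DW WT}. By \eqref{association} we may take $M_{n}=\beta_{n}^{*}(\LL_{n}(\cF))$, so that $M_{n}[\xb]=\VV_{n}(\cF)$. Take $Y$ large enough to trivialize $\cF_{n}$. Every element of $\VV_{n}(\cF)$ is then the value at $y$ of a section of $\LL_{n}(\cF)$ over $Y_{\etab}$. Comparing \eqref{eq transport} with \ref{def V}, we see that the canonical map $\VV_{n}(\cF)\to\mathscr{W}_{n}(M_{n})$ is equivariant. Its kernel and cokernel are killed by $\mm$. Since $\mm$ is flat and $\mm^{2}=\mm$, it becomes bijective after tensoring with $\mm$.

In the limit we obtain an isomorphism $\mm\otimes_{\oo}\VV(\cF)\xrightarrow{\sim}\mathscr{W}(M)$, functorial in $\cF$ and compatible with passing to a dominating model. Inverting $p$ gives $\VV_{\check{C}}(F)\xrightarrow{\sim}\mathscr{V}_{\check{C}}(F)$. This is functorial in $F$, because any two Deninger--Werner bundles extend to a common model, and a morphism between them extends after multiplication by a power of $p$.
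\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A. Abbes, M. Gros, \textit{Les suites spectrales de Hodge--Tate}, arXiv:2003.04714.
\bibitem{AGT} A. Abbes, M. Gros, T. Tsuji, \textit{The $p$-adic Simpson correspondence}, Ann. of Math. Stud. 193, Princeton University Press (2016).
\bibitem{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \textit{Théorie des topos et cohomologie étale des schémas} (SGA 4), Tome 1, Lecture Notes in Math. 269, Springer (1972).
\bibitem{BS22} B. Bhatt, P. Scholze, \textit{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022), 1135--1275.
\bibitem{DW05} C. Deninger, A. Werner, \textit{Vector bundles on $p$-adic curves and parallel transport}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 553--597.
\bibitem{Fal02} G. Faltings, \textit{Almost étale extensions}, Astérisque 279 (2002), 185--270.
\bibitem{Fal05} G. Faltings, \textit{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005), 847--862.
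\bibitem{EGA3} A. Grothendieck, J. Dieudonné, \textit{\'Eléments de géométrie algébrique III}, Publ. Math. IH\'ES 11 (1961), 17 (1963).
\bibitem{EGA4} A. Grothendieck, J. Dieudonné, \textit{\'Eléments de géométrie algébrique IV}, troisième partie, Publ. Math. IH\'ES 28 (1966).
\bibitem{He} T. He, \textit{Cohomological descent for Faltings' $p$-adic Hodge theory and applications}, arXiv:2104.12645.
\bibitem{Hei97} R. Heitmann, \textit{The plus closure in mixed characteristic}, J. Algebra 193 (1997), 688--708.
\bibitem{Hei02} R. Heitmann, \textit{The direct summand conjecture in dimension three}, Ann. of Math. 156 (2002), 695--712.
\bibitem{Li68} S. Lichtenbaum, \textit{Curves over discrete valuation rings}, Amer. J. Math. 90 (1968), 380--405.
\bibitem{Liu} Q. Liu, \textit{Algebraic geometry and arithmetic curves}, Oxford University Press (2002).
\bibitem{Liu06} Q. Liu, \textit{Stable reduction of finite covers of curves}, Compos. Math. 142 (2006), 101--118.
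\bibitem{MW} L. Mann, A. Werner, \textit{Local systems on diamonds and $p$-adic vector bundles}, arXiv:2005.06855.
\bibitem{NS65} M. S. Narasimhan, C. S. Seshadri, \textit{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.
\bibitem{Sch13} P. Scholze, \textit{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1.
\bibitem{To07} J. Tong, \textit{Application d'Albanese pour les courbes et contractions}, Math. Ann. 338 (2007), 405--420.
\bibitem{Wi22} J. Witaszek, \textit{Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. 195 (2022), 655--705.
\bibitem{Wu} M. W\"urthen, \textit{Vector bundles with numerically flat reduction on rigid analytic varieties and $p$-adic local systems}, arXiv:1910.03727.
\bibitem{Xu17} D. Xu, \textit{Transport parallèle et correspondance de Simpson $p$-adique}, Forum Math. Sigma 5 (2017); arXiv:1601.00885, whose numbering we follow.
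\bibitem{Xu22} D. Xu, \textit{Parallel transport for Higgs bundles over $p$-adic curves}, with an appendix by T. He and D. Xu, arXiv:2201.06697.
\end{thebibliography}
\end{document}
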